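# Stabilization of linear systems by the choice of time scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem, going back to Fisher and Fuller, of deciding whether a real matrix can be made stable by multiplying it with a diagonal matrix. We show that this problem is complete for the existential theory of the reals, and in particular NP-hard. This holds for positive diagonal factors, even when all diagonal entries of the given matrix equal $-1$, and it also holds for factors of arbitrary sign. The classical sufficient condition, which corresponds to widely separated time scales, is NP-complete to check. Two further results need no complexity assumption. Every exact criterion in terms of signs of polynomials has degree exponential in the dimension, and the stabilizing time scales may have to differ by a doubly exponential factor.

## 1. Introduction

In many models the interactions between the components of a system are known, while the speeds at which the components respond are unknown or can be chosen. Near an equilibrium such a model takes the form $\dot x=DAx$, where $A$ is given and $D$ is diagonal. The entries of $D$ are speeds of price adjustment in a system of markets [Metzler (1945)], equilibrium abundances in a Lotka–Volterra community, or local gains in the control of a formation [Yu et al. (2009)]. In each case one wants to know whether some choice of $D$ makes the system stable.

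The basic result is due to Fisher and Fuller (1958); see also Ballantine (1970). If the leading principal minors of $-A$ are positive in some ordering of the components, then $A$ is stabilized by making each component much slower than the previous one. This condition is not necessary. An exact criterion is known when all principal submatrices have to be stable as well [Locatelli and Schiavoni (2012)]. For the original question the literature offers sufficient conditions; see the surveys by Hershkowitz (1992), Kushel (2019) and Sun (2023). To our knowledge, neither an efficient test nor a hardness result was known.

Several neighbouring problems are hard. Blondel and Tsitsiklis (1997) proved NP-hardness of feedback stabilization with bounded gains. Unconstrained static output feedback has recently been shown to be NP-hard as well [Löfberg (2026), Ahmadi et al. (2026), Barkai and Shames (2026); see also Liu (2026)]. Recognizing matrices with positive principal minors is coNP-complete [Coxson (1994)], and a graph-theoretic analogue of the Fisher–Fuller condition is NP-complete [Poças, Ramos and Pequito (2026)]. These results do not cover the family $DA$. A reduction to output feedback can build fixed dynamics into the plant. In $DA$ no time constant is fixed, each gain acts on one row only, and any part of a construction can be made arbitrarily fast or slow.

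In this paper we determine the complexity of the problem exactly. We couple a slowly damped oscillation to a cascade of filters which is stable for all positive time scales. The damping of the oscillation is controlled by a quadratic form in the phase shifts of the filters. Widely separated time scales give the values $\pm1$ for these shifts, while general time scales give points of the unit circle. This difference is what separates the Fisher–Fuller condition from the full problem. Quadratic maximization over signs and over circles has been used before to prove hardness in robustness analysis [Poljak and Rohn (1993), Toker and Özbay (1998)].

### 1.1. Outline of results

Section 2 treats quadratic forms in unit complex numbers. We construct forms with a very small positive maximum (Lemma 2.3) and prove hardness of a threshold problem (Proposition 2.4). In Section 3 we translate this problem into a stability problem (Proposition 3.3). We obtain $\exists\mathbb R$-completeness for positive time scales (Theorem 3.5), NP-completeness for separated time scales (Theorem 3.7), and $\exists\mathbb R$-completeness for gains of arbitrary sign (Theorem 3.9). The unconditional lower bounds are Theorems 3.11 and 3.13. Section 4 discusses the scope of these results.

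**Remark 1.1 (Notation).** A matrix or polynomial is *Hurwitz* if all its eigenvalues or zeros have negative real part. A real $n\times n$ matrix $A$ is

- *stabilizable* if $DA$ is Hurwitz for some real diagonal $D$;
- *positively stabilizable* if such a $D$ exists with positive diagonal;
- *nested* if there are index sets $S_1\subset\dots\subset S_n$ with $|S_j|=j$ and $\det(-A[S_j])>0$ for all $j$.

Here $A[S]$ is the principal submatrix on $S$. The Fisher–Fuller theorem says that nested matrices are positively stabilizable.

We write $\mathbb T$ for the unit circle, $\mathbf 1$ for the vector of ones, and $\langle a,b\rangle=\operatorname{Re}(\bar ab)$ for $a,b\in\mathbb C$. The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to real solvability of systems of integer polynomial equations and inequalities. It contains NP and is contained in PSPACE [Canny (1988)].

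## 2. Quadratic forms on the torus

### 2.1. The threshold problem

For a real symmetric $m\times m$ matrix $H$, set
$$
\nu(H)=\max_{z\in\mathbb T^m}z^*Hz,\qquad \nu_1(H)=\max_{z\in\{-1,1\}^m}z^{\mathsf T}Hz .
$$
Adding $\mu I$ to $H$ adds $\mu m$ to the form on all of $\mathbb T^m$. Hence we can always pass to a positive semidefinite matrix.

**Lemma 2.1 (Decoupling).** *Let $M$ be real, symmetric and positive semidefinite. For $z,w\in\mathbb C^m$,*
$$
\operatorname{Re}(w^{\mathsf T}Mz)\le\tfrac12\,(z^*Mz+w^*Mw).
$$

*Proof.* Expand $(z-\bar w)^*M(z-\bar w)\ge0$ and use $\bar w^*M\bar w=w^*Mw$. ∎

**Example 2.2 (Graph Laplacians).** If $M$ is the Laplacian of a graph, then $z^*Mz=\sum_{\{j,l\}\text{ edge}}|z_j-z_l|^2$. So $\nu_1(M)$ is four times the size of a maximum cut. For the triangle, $z^*Mz=9-|z_1+z_2+z_3|^2$ on $\mathbb T^3$, which gives $\nu_1(M)=8$ and $\nu(M)=9$.

### 2.2. Forms with a small positive maximum

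Stability is an open condition, so we will need to turn equations into strict inequalities. The usual device is a very small number produced by repeated squaring [see Schaefer and Štefankovič (2017)]. Here the squaring has to be carried out by a single quadratic form on the torus.

Fix $k\ge1$ and $0<\varepsilon\le1/4$. We name the $m=5k+6$ coordinates of $z\in\mathbb T^m$ as
$$
e,\ f,\ g,\qquad a_0,\dots,a_k,\qquad \alpha_0,\ \beta_0,\qquad \alpha_j^\pm,\ \beta_j^\pm\quad(1\le j\le k).
$$
Put $e_j=e$ for even $j$, $e_j=f$ for odd $j$, and $\Delta_j=a_j-e_j$. Consider the linear forms
$$
\begin{aligned}
R_*&=3e+4f-5g,\\
R_0&=\Delta_0-\tfrac{\varepsilon}{2}(\alpha_0+\beta_0),\\
R_j^\pm&=a_{j-1}+e_{j-1}\pm\Delta_j-\alpha_j^\pm-\beta_j^\pm,\qquad 1\le j\le k .
\end{aligned}
$$
Let $r\ge 0$ be the Euclidean norm of the vector of these $2k+2$ forms. We define the real symmetric matrix $B_k(\varepsilon)$ by
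$$
z^*B_k(\varepsilon)z=|\Delta_k|^2-2^{17}r^2. \tag{2.1}
$$
Its entries are polynomials of degree at most two in $\varepsilon$. The sum of their absolute values is $O(k)$, uniformly in $\varepsilon$, and $B_k:=B_k(1/4)$ is an integer matrix.

**Lemma 2.3 (Repeated squaring).**

(i) *We have $0<\nu(B_k(\varepsilon))\le2\varepsilon^{2^{k+1}}$.*

(ii) *The form (2.1) is negative at $z\in\mathbb T^m$ if all coordinates are $\pm1$, or if all coordinates lie within distance $1/12$ of $1$.*

*Proof.* In both cases of (ii) we have $|R_*|\ge1$, while $|\Delta_k|\le2$. This proves (ii).

For the lower bound in (i), take $e=1$, $f=i$ and $g=(3+4i)/5$. Choose $a_0$ with $0<|\Delta_0|\le\varepsilon$. If $a_{j-1}\ne e_{j-1}$, then $|a_{j-1}+e_{j-1}|<2$, so we can choose $a_j$ with
$$
0<|\Delta_j|\le2-|a_{j-1}+e_{j-1}|.
$$
Every complex number of modulus at most $2$ is a sum of two points of $\mathbb T$. The remaining coordinates can therefore be chosen so that $r=0$, and (2.1) is then positive.

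For the upper bound, write $\theta_j=|\Delta_j|$ and $\varepsilon_j=\varepsilon^{2^j}$. All the moduli involved are invariant under a common rotation and under conjugation of $z$. So we may assume $e=1$ and $\operatorname{Im}f\ge0$.

Suppose first that $r\le1/100$. We have $\big||3+4f|-5\big|\le r$ and $|3+4f|^2-25=24\operatorname{Re}f$, and therefore $|\operatorname{Re}f|\le r/2$. Consequently
$$
|f-i|^2=2(1-\operatorname{Im}f)\le2(\operatorname{Re}f)^2\le r^2 .
$$
Thus $e_{j-1}$ lies within distance $r$ of $ie_j$ or of $-ie_j$, for every $j\ge1$.

We claim that
$$
\theta_j\le\varepsilon_j+3r,\qquad 0\le j\le k. \tag{2.2}
$$
For $j=0$ this follows from $|R_0|\le r$. Assume it for $j-1$, so that $\theta_{j-1}\le1/3$. Put
$$
P=a_{j-1}+e_{j-1}=2e_{j-1}+\Delta_{j-1}.
$$
Then $|P|^2=4-\theta_{j-1}^2$, and $|R_j^\pm|\le r$ gives $|P\pm\Delta_j|\le2+r$ for both signs. Squaring, we find
$$
\theta_j^2+2|\langle P,\Delta_j\rangle|\le\theta_{j-1}^2+5r. \tag{2.3}
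$$
In particular $\theta_j\le1/2$. Since $\langle e_j,\Delta_j\rangle=-\theta_j^2/2$, we have
$$
|\langle ie_j,\Delta_j\rangle|=\theta_j\sqrt{1-\theta_j^2/4}\ge0.96\,\theta_j .
$$
It follows that $|\langle P,\Delta_j\rangle|\ge(1.92-2r-\tfrac13)\theta_j\ge\tfrac32\theta_j$. Now (2.3) yields
$$
3\theta_j\le\theta_{j-1}^2+5r\le2\varepsilon_j+18r^2+5r\le2\varepsilon_j+6r,
$$
which proves (2.2).

If $r>1/100$, then $\theta_k\le2<200r$. So in all cases $\theta_k\le\varepsilon_k+200r$, and hence $\theta_k^2\le2\varepsilon_k^2+2^{17}r^2$. ∎

### 2.3. Linkages

We use two published results.

(S) It is $\exists\mathbb R$-complete to decide whether the vertices of a given graph can be placed in the plane, with coincidences allowed, so that all edges have length one [Schaefer (2013)].

(JPT) Let $K$ be a compact connected component of a subset of $\mathbb R^N$, $N\geq 2$, defined by $l$ polynomial equations, and let $G$ be a polynomial. Suppose that all these polynomials have degree at most an even number $d$ and integer coefficients of modulus at most $h$. If $\min_KG\neq0$, then
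$$
|\min_KG|\ge\big(2^{4-N/2}\max\{h,2N+2l\}\,d^N\big)^{-N2^Nd^N}
$$
[Jeronimo, Perrucci and Tsigaridas (2013), Theorem 1].

**Proposition 2.4 (Hardness of the threshold problem).** *Given a positive semidefinite integer matrix $M$ and an integer $\kappa$, it is $\exists\mathbb R$-hard to decide whether $\nu(M)>\kappa$. This remains true if $\nu_1(M)<\kappa$ and all entries are polynomially bounded in the order of $M$.*

*Proof.* Take a graph with $l\ge1$ edges. Orient the edges and fix a spanning forest. Let $L$ be the matrix whose rows are the signed incidence vectors of the fundamental cycles. A vector $z\in\mathbb T^l$ is the family of edge vectors of a placement as in (S) if and only if $Lz=0$.

Let $\lambda=\min_{z\in\mathbb T^l}\|Lz\|^2$. We apply (JPT) with $N=2l$, $d=2$ and $h=2l$. Either $\lambda=0$, or
$$
\lambda\ge(96\,l\,2^l)^{-2l\,16^l}\ge2^{-18\,l^2\,16^l}\ge2^{-36\cdot32^l}.
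$$
Put $k=5l+4$. By Lemma 2.3(i),
$$
0<\nu(B_k)\le2^{1-64\cdot32^l}<2^{-36\cdot32^l}.
$$
The block diagonal matrix $H=(-L^{\mathsf T}L)\oplus B_k$ has $\nu(H)=\nu(B_k)-\lambda$. This is positive exactly when $\lambda=0$. Also $\nu_1(H)<0$ by Lemma 2.3(ii).

Finally, let $m$ be the order of $H$ and set $\mu=\sum_{a,b}|H_{ab}|$, $M=H+\mu I$ and $\kappa=\mu m$. These data have the required properties and are computable in polynomial time. ∎

## 3. Linear systems with free time scales

If $DA$ is Hurwitz, then $D$ is invertible. We work with $C=D^{-1}$, whose diagonal entries we call *time constants*. The eigenvalues of $DA$ are the zeros of $\det(sC-A)$.

We will use the following standard fact. If a real polynomial $P$ has $N_-$ zeros in the open left half-plane, $N_+$ in the open right half-plane and no others, then a continuous argument of $P(i\omega)$ changes by $(N_--N_+)\pi/2$ as $\omega$ runs through $[0,\infty)$.

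### 3.1. The cascade

The following data are fixed throughout the constructions.

**Assumption 3.1 (Data of the cascade).** The matrix $M$ is real, symmetric and positive semidefinite of order $m$, and $\kappa\in\mathbb R$.

The cascade has a scalar input $v$, a scalar output $o$, and states $x_1,\dots,x_4\in\mathbb R^m$. With $C_\ell=\operatorname{diag}(c_{\ell1},\dots,c_{\ell m})$, its equations are
$$
C_\ell\dot x_\ell=-x_\ell+u_{\ell-1},\qquad \ell=1,\dots,4,
$$
where
$$
\begin{gathered}
u_0=\mathbf 1v,\qquad u_1=2x_1-u_0,\qquad u_2=M(2x_2-u_1),\\
u_3=2x_3-u_2,\qquad o=\mathbf 1^{\mathsf T}(2x_4-u_3)-\kappa v .
\end{gathered}
$$
Eliminating the $u_\ell$ gives $C_0\dot x=Fx+bv$ and $o=h^{\mathsf T}x+\delta v$. Here $C_0=C_1\oplus\dots\oplus C_4$, $\delta=\mathbf 1^{\mathsf T}M\mathbf 1-\kappa$, and
$$
F=\begin{pmatrix}-I&0&0&0\\2I&-I&0&0\\-2M&2M&-I&0\\2M&-2M&2I&-I\end{pmatrix},\qquad
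b=\begin{pmatrix}\mathbf 1\\-\mathbf 1\\M\mathbf 1\\-M\mathbf 1\end{pmatrix},\qquad
h=2\begin{pmatrix}-M\mathbf 1\\M\mathbf 1\\-\mathbf 1\\\mathbf 1\end{pmatrix}.
$$
Define
$$
q(s)=\det(sC_0-F)=\prod_{\ell,j}(1+c_{\ell j}s),\qquad Y(s)=\delta+h^{\mathsf T}(sC_0-F)^{-1}b .
$$
Note that $qY$ is a polynomial of degree at most $4m$.

**Lemma 3.2 (Response of the cascade).** *Let $\varphi(\xi)=(1-\xi)/(1+\xi)$, and put $z_j(s)=\varphi(c_{1j}s)\varphi(c_{2j}s)$ and $w_j(s)=\varphi(c_{3j}s)\varphi(c_{4j}s)$. Then*
$$
Y(s)=w(s)^{\mathsf T}Mz(s)-\kappa. \tag{3.1}
$$
*Moreover:*

(i) *For all real time constants and all real $\omega$, we have $z(i\omega),w(i\omega)\in\mathbb T^m$ and $\operatorname{Re}Y(i\omega)\le\nu(M)-\kappa$.*

(ii) *If $\nu(M)>\kappa$, there are positive time constants for which $Y(i)$ is real and positive.*

*Proof.* In the Laplace domain, $x_{\ell j}=u_{\ell-1,j}/(1+c_{\ell j}s)$. Hence $2x_{\ell j}-u_{\ell-1,j}=\varphi(c_{\ell j}s)u_{\ell-1,j}$, which gives (3.1). Since $|\varphi|=1$ on the imaginary axis, (i) follows from Lemma 2.1.

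For (ii), choose $z\in\mathbb T^m$ with $z^*Mz>\kappa$. By continuity we may assume that no coordinate equals $1$. As $c$ runs through $(0,\infty)$, the number $\varphi(ic)^2=e^{-4i\arctan c}$ runs through $\mathbb T\setminus\{1\}$. We can therefore arrange $z(i)=z$ and $w(i)=\bar z$, and then $Y(i)=z^*Mz-\kappa>0$. ∎

### 3.2. Positive time scales

We close the loop through four more states $y_1,\dots,y_4$, with time constants $\gamma_1,\dots,\gamma_4$ and $v=y_2$. In the order $(y_1,y_2,y_3,y_4,x)$, the resulting matrix is
$$
A(M,\kappa)=\begin{pmatrix}
-1&1-\delta&0&-1&-h^{\mathsf T}\\
1&-1&0&0&0\\
0&1&-1&1&0\\
0&0&1&-1&0\\
0&b&0&0&F
\end{pmatrix}.
$$
It has order $4m+4$, and all its diagonal entries are $-1$. The Schur complement of $sC_0-F$ in $sC-A(M,\kappa)$ is
$$
\begin{pmatrix}
1+\gamma_1s&Y-1&0&1\\
-1&1+\gamma_2s&0&0\\
0&-1&1+\gamma_3s&-1\\
0&0&-1&1+\gamma_4s
\end{pmatrix}.
$$
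Put $J_1(s)=(\gamma_1+\gamma_2)s+\gamma_1\gamma_2s^2$ and $J_2(s)=(\gamma_3+\gamma_4)s+\gamma_3\gamma_4s^2$. Expanding the determinant gives
$$
p(s):=\det\big(sC-A(M,\kappa)\big)=q\,\big((J_1+Y)J_2+1\big). \tag{3.2}
$$

**Proposition 3.3 (Stability of the closed loop).** *The matrix $A(M,\kappa)$ is positively stabilizable if and only if $\nu(M)>\kappa$. Moreover, for every stabilizing choice of positive time constants there is $\omega>0$ with*
$$
\operatorname{Re}Y(i\omega)>\gamma_1\gamma_2\omega^2. \tag{3.3}
$$

**Remark 3.4 (Interpretation).** When $y_2$ and $y_4$ are very fast, the four new states act as an undamped oscillator. If the oscillator is weakly coupled to the cascade, its amplitude changes slowly, and the damping averaged over a period is proportional to $\operatorname{Re}Y$ at the frequency of oscillation. The proposition says that no other arrangement of time scales can stabilize the system when this one cannot.

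*Proof of Proposition 3.3.* Suppose that all time constants are positive and that $p$ is Hurwitz. Put $G=J_1+1/J_2+Y$. By (3.2),
$$
sG(s)=\frac{p(s)}{q(s)\,(\gamma_3+\gamma_4+\gamma_3\gamma_4s)} .
$$
The right side is positive at $s=0$. Its numerator and denominator are Hurwitz, of degrees $4m+4$ and $4m+1$. Along $s=i\omega$, $\omega\ge0$, its argument therefore passes continuously from $0$ to the limit $3\pi/2$. At some $\omega>0$ the argument equals $\pi/2$, and there $G(i\omega)>0$. On the other hand,
$$
\operatorname{Re}G(i\omega)=-\gamma_1\gamma_2\omega^2-\frac{\gamma_3\gamma_4}{(\gamma_3+\gamma_4)^2+(\gamma_3\gamma_4\omega)^2}+\operatorname{Re}Y(i\omega).
$$
This proves (3.3), and Lemma 3.2(i) gives $\nu(M)>\kappa$.

Conversely, let $\nu(M)>\kappa$ and fix $C_0$ as in Lemma 3.2(ii). Take $\gamma_1=1/\tau$, $\gamma_3=\tau$ and $\gamma_2=\gamma_4=\eta$. For $\eta=0$, the polynomial (3.2) becomes
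$$
p_0(s)=q(s)(s^2+1)+\tau s\,q(s)Y(s).
$$
It has degree $4m+2$, and its leading coefficient does not depend on $\tau$. As $\tau\downarrow0$, $4m$ of its zeros tend to the zeros of $q$, which are negative. By the implicit function theorem, the other two are
$$
i-\tfrac12\tau Y(i)+O(\tau^2)
$$
and its conjugate. Fix $\tau>0$ so small that $p_0$ is Hurwitz.

Now let $\eta\downarrow0$. The coefficients of $p$ tend to those of $p_0$, so $4m+2$ zeros of $p$ tend to the zeros of $p_0$. In addition, coefficientwise,
$$
\eta^{4m+2}p(\lambda/\eta)\longrightarrow\det(C_0)\,\lambda^{4m+2}(1+\lambda)^2 .
$$
So the remaining two zeros satisfy $\eta s\to-1$. Hence $p$ is Hurwitz for small $\eta>0$. ∎

**Theorem 3.5 (Positive time scales).** *Deciding whether a rational matrix is positively stabilizable is $\exists\mathbb R$-complete. It remains $\exists\mathbb R$-hard for integer matrices that have polynomially bounded entries and all diagonal entries equal to $-1$.*

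*Proof.* By Lyapunov's theorem, after rescaling the Lyapunov matrix, $DA$ is Hurwitz if and only if there are real square matrices $U,V$ with
$$
(I+UU^{\mathsf T})DA+(DA)^{\mathsf T}(I+UU^{\mathsf T})=-I-VV^{\mathsf T}. \tag{3.4}
$$
Together with positivity of the diagonal of $D$, this is a polynomial system of polynomial size. So the problem lies in $\exists\mathbb R$. Hardness follows from Propositions 2.4 and 3.3. ∎

**Corollary 3.6 (Lotka–Volterra systems).** *Given an integer interaction matrix $A$ with diagonal entries $-1$, it is $\exists\mathbb R$-complete to decide whether there are real growth rates $r_j$ for which $\dot x_j=x_j(r_j+(Ax)_j)$ has a positive equilibrium with Hurwitz Jacobian.*

*Proof.* Every positive vector $x$ is an equilibrium for $r=-Ax$. The Jacobian at a positive equilibrium $x$ is $\operatorname{diag}(x)A$. ∎

### 3.3. Separated time scales

For the same matrices, the Fisher–Fuller condition replaces the circle by the two points $\pm1$.

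**Theorem 3.7 (The Fisher–Fuller condition).** *The matrix $A(M,\kappa)$ is nested if and only if $\nu_1(M)>\kappa$. Consequently, deciding whether a rational matrix is nested is NP-complete.*

*Proof.* Write $A=A(M,\kappa)$, and regard the diagonal entries $\xi_a$ of $sC$ as independent variables. For an index set $T$, the coefficient of $\prod_{a\in T}\xi_a$ in $p$ is $\det(-A[T^c])$.

Split $T$ into $T_1\subseteq\{y_1,y_2\}$, $T_2\subseteq\{y_3,y_4\}$ and a set $T_0$ of cascade indices. Let $Y_{T_0}$ be the value of (3.1) when each factor $\varphi$ is replaced by $-1$ if its index lies in $T_0$, and by $1$ otherwise. Every term of $qY$ contains exactly one factor $1\pm\xi_a$ for each cascade index $a$. Therefore $Y_{T_0}$ is the coefficient of $\prod_{a\in T_0}\xi_a$ in $qY$. From (3.2) we read off
$$
\det(-A[T^c])=\begin{cases}
1,&T_1\ne\emptyset,\ T_2\ne\emptyset,\\
0,&T_1\ne\emptyset,\ T_2=\emptyset,\\
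Y_{T_0},&T_1=\emptyset,\ T_2\ne\emptyset,\\
1,&T_1=\emptyset,\ T_2=\emptyset.
\end{cases}
$$

The matrix is nested precisely when $T$ can be reduced from the full index set to $\emptyset$, one index at a time, with all these values positive. In such a sequence $T_1$ must become empty before $T_2$ does. At that moment $Y_{T_0}>0$, and Lemma 2.1 gives $\nu_1(M)>\kappa$.

Conversely, if $\nu_1(M)>\kappa$, choose $T_0$ so that both $z$ and $w$ in (3.1) equal a maximizing sign vector. Then $Y_{T_0}>0$. Remove first the cascade indices outside $T_0$, then $y_1,y_2,y_3,y_4$ in this order, and finally $T_0$. All values along the way are positive.

A chain of index sets can be checked in polynomial time, so the problem lies in NP. If $M$ is the Laplacian of a graph, then by Example 2.2 the matrix $A(M,4K-1)$ is nested if and only if the graph has a cut with at least $K$ edges. This is an NP-complete question [Garey, Johnson and Stockmeyer (1976)]. ∎

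**Example 3.8 (The triangle).** Let $M$ be the Laplacian of the triangle from Example 2.2. The $16\times16$ matrix $A(M,\kappa)$ is nested for $\kappa<8$. It is positively stabilizable but not nested for $8\le\kappa<9$, and it is not positively stabilizable for $\kappa\ge9$.

### 3.4. Gains of arbitrary sign

When negative time constants are allowed, the cascade can be unstable and the sign of the damping can be reversed. We therefore close the loop differently, through three states with $v=y_3$:
$$
\widehat A(M,\kappa)=\begin{pmatrix}
0&0&\delta&h^{\mathsf T}\\
1&0&-1&0\\
0&1&0&0\\
0&0&b&F
\end{pmatrix}.
$$
Taking the Schur complement as before gives
$$
\widehat p(s):=\det\big(sC-\widehat A(M,\kappa)\big)=q(s)\big(\gamma_1s(\gamma_2\gamma_3s^2+1)-Y(s)\big). \tag{3.5}
$$

**Theorem 3.9 (Arbitrary diagonal factors).** *If $\delta<0$, then $\widehat A(M,\kappa)$ is stabilizable if and only if $\nu(M)>\kappa$. Consequently, deciding whether a rational matrix is stabilizable is $\exists\mathbb R$-complete, even for integer matrices with polynomially bounded entries.*

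*Proof.* Suppose that $\widehat p$ is Hurwitz for some nonzero real time constants. Its degree is $4m+3$, while $q$ has $4m$ real nonzero zeros. So the argument of $(\widehat p/q)(i\omega)$ increases by at least $3\pi/2$ on $[0,\infty)$. Since this exceeds $\pi$, the real part of $(\widehat p/q)(i\omega)$ is negative for some $\omega$. By (3.5), this real part equals $-\operatorname{Re}Y(i\omega)$. Lemma 3.2(i) now gives $\nu(M)>\kappa$.

Conversely, let $\nu(M)>\kappa$. Fix $C_0$ as in Lemma 3.2(ii), and take $\gamma_1=1/\tau$ and $\gamma_2=\gamma_3=1$. Then
$$
\tau\widehat p(s)=q(s)\,s(s^2+1)-\tau q(s)Y(s).
$$
As $\tau\downarrow0$, $4m$ zeros tend to those of $q$. The other three are
$$
\tau Y(0)+O(\tau^2)\qquad\text{and}\qquad\pm i-\tfrac12\tau Y(i)+O(\tau^2).
$$
Since $Y(0)=\delta<0$ and $Y(i)>0$, the polynomial is Hurwitz for small $\tau>0$.

The instances of Proposition 2.4 satisfy $\delta\le\nu_1(M)-\kappa<0$, which proves hardness. Membership in $\exists\mathbb R$ follows from (3.4). ∎

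**Corollary 3.10 (Linear iterations).** *Given a rational matrix $A$, it is $\exists\mathbb R$-complete to decide whether $I+DA$ has spectral radius less than one for some real diagonal $D$.*

*Proof.* If the spectral radius is less than one, then $DA$ is Hurwitz. If $DA$ is Hurwitz, then $I+\tau DA$ has spectral radius less than one for small $\tau>0$. ∎

### 3.5. Unconditional lower bounds

In this subsection $n\ge48$, $k=\lfloor(n-28)/20\rfloor$ and $m=5k+6$, so that $4m+4\le n$. We extend smaller matrices to order $n$ by adding a diagonal block $-I$. This affects neither kind of stabilizability.

Fix an integer $\mu=O(k)$ such that $M_\varepsilon:=B_k(\varepsilon)+\mu I$ is positive semidefinite for all $0<\varepsilon\le1/4$.

**Theorem 3.11 (Spread of the time scales).** *There is a positively stabilizable integer matrix of order $n$, with entries of size $O(n)$ and diagonal entries $-1$, such that every stabilizing positive $D=\operatorname{diag}(d_1,\dots,d_n)$ satisfies*
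$$
\frac{\max_jd_j}{\min_jd_j}\ \ge\ \frac{4^{2^k}}{68}.
$$

*Proof.* Take $A(M_{1/4},\mu m)$. Its entries are integers of size $O(k)$, and it is positively stabilizable by Lemma 2.3(i) and Proposition 3.3.

Let $D$ stabilize it, and let $\rho$ be the ratio in the statement. Take $\omega$ as in (3.3), and write $z=z(i\omega)$ and $w=w(i\omega)$. Lemmas 2.1 and 2.3(i) give
$$
0<\gamma_1\gamma_2\omega^2<\tfrac12(z^*B_kz+w^*B_kw)\le2\cdot16^{-2^k}. \tag{3.6}
$$
In particular, one of the two forms in (3.6) is positive. By Lemma 2.3(ii), some coordinate of $z$ or $w$ is at distance more than $1/12$ from $1$.

Each coordinate is a product of two unimodular factors $\varphi(ic\omega)$, and $|\varphi(ic\omega)-1|\le2c\omega$. So some time constant $c$ of the cascade satisfies $c\omega>1/48$. Since $\gamma_1,\gamma_2\ge c/\rho$, inequality (3.6) gives
$$
(48\rho)^{-2}<2\cdot16^{-2^k}.
$$
The claim follows because $48\sqrt2<68$. ∎

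**Remark 3.12 (Comparison with nested matrices).** For a nested integer matrix $A$, a much smaller spread suffices. Let $\Lambda\ge1$ bound the moduli of its principal minors. Order the indices along the chain, and take $d_j=\eta^{j-1}$ with $\eta=2^{-n-6}\Lambda^{-2}$. The coefficient $a_j$ of $s^{n-j}$ in $\det(sI-DA)$ then satisfies
$$
\tfrac12\le a_j\,\eta^{-j(j-1)/2}\le2\Lambda .
$$
Hence $a_j^2\ge4a_{j-1}a_{j+1}$. A polynomial with positive coefficients satisfying these inequalities has only negative real zeros [Hutchinson (1923)]. The logarithm of this spread is polynomial in the size of the input, whereas in Theorem 3.11 it must be exponential in $n$.

The last result concerns criteria of Routh–Hurwitz type. It uses repeated squaring to force large degrees, an idea familiar from quantifier elimination [Davenport and Heintz (1988)].

**Theorem 3.13 (Degree of exact criteria).** *Let $P_1,\dots,P_K$ be real polynomials in the entries of an $n\times n$ matrix. Suppose that their signs, taken in $\{-,0,+\}$, determine whether the matrix is positively stabilizable. Then some $P_j$ has degree at least $2^{\lfloor(n-28)/20\rfloor}$. The same holds with "stabilizable" in place of "positively stabilizable".*

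*Proof.* Let $N$ be the largest degree, and put $t(\varepsilon)=\nu(B_k(\varepsilon))>0$. For $t>0$ and $0<\varepsilon\le1/4$, consider the matrices $A(M_\varepsilon,\mu m+t)$. By Proposition 3.3, they are positively stabilizable exactly when $t<t(\varepsilon)$.

Their entries are polynomials of degree at most two in $(\varepsilon,t)$. Substituting them into $P_j$ gives polynomials $Q_j(\varepsilon,t)$ of degree at most $2N$.

For each $\varepsilon$, some $Q_j$ which is not the zero polynomial must vanish at $(\varepsilon,t(\varepsilon))$. Otherwise all the signs would be constant near this point. Hence a single nonzero polynomial $Q$ among the $Q_j$ vanishes at $(\varepsilon,t(\varepsilon))$ along a sequence $\varepsilon\downarrow0$. Write
$$
Q(\varepsilon,t)=t^a\big(U(\varepsilon)+tV(\varepsilon,t)\big),
$$
where $U$ and $V$ are polynomials and $U\neq0$. Since $t(\varepsilon)>0$, Lemma 2.3(i) gives
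$$
|U(\varepsilon)|=t(\varepsilon)\,|V(\varepsilon,t(\varepsilon))|=O\big(\varepsilon^{2^{k+1}}\big)
$$
along the sequence. So $U$ vanishes at $0$ to order at least $2^{k+1}$, and therefore $2N\ge2^{k+1}$.

For gains of arbitrary sign, apply the same argument to $\widehat A(M_\varepsilon,\mu m+t)$, using Theorem 3.9. Its hypothesis holds because $\delta=\mathbf 1^{\mathsf T}B_k(\varepsilon)\mathbf 1-t<0$ by Lemma 2.3(ii). ∎

## 4. Discussion

*Scope of the results and open questions.*

(a) *Self-regulation.* In Theorem 3.5 every component is stable in isolation, with the same diagonal entry $-1$. The difficulty comes entirely from the interactions. For gains of arbitrary sign our matrices have three zeros on the diagonal, and we have not tried to remove them.

(b) *Decentralized control.* The matrix $DA$ is the closed loop of the plant $\dot x=u$, $y=Ax$ under the feedback $u=Dy$. By Theorem 3.9, decentralized static stabilization with unbounded gains is $\exists\mathbb R$-hard already for pure integrators with one scalar gain each.

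(c) *Restricted interactions.* Our matrices contain both positive and negative off-diagonal entries, and some of their rows are dense. We do not know the complexity for purely competitive interactions, or for interaction graphs of bounded degree. We have not optimized the constant $20$ in the exponent of the lower bounds.

*Conclusions.* There are two cases in the choice of stabilizing time scales.

(i) If the components are ordered as in the Fisher–Fuller theorem, the ordering is a short certificate, and the time scales have polynomially many digits. Deciding whether such an ordering exists is NP-complete.

(ii) If the time scales are unrestricted, the problem is as hard as solving general systems of polynomial equations over the reals. It has no polynomial-time algorithm unless $\mathrm P=\exists\mathbb R$, and no polynomially checkable certificates unless $\mathrm{NP}=\exists\mathbb R$. Independently of these hypotheses, no finite list of polynomial conditions of subexponential degree characterizes the stabilizable matrices for all large $n$. This excludes every criterion built from the signs of polynomials of polynomially bounded degree in the minors of $A$.
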